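\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[english]{babel}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\rF}{\mathscr{F}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\begin{document}
\title{Well-posedness and the exact rate of stochastic selection\\ for a Stratonovich SDE with power non-linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
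Pavlyukevich and Shevchenko proved that for $\alpha\in(0,1)$ the equation $\di X=|X|^\alpha\circ\di B+\e\,\di W$ has a unique solution among It\^o semimartingales, and that this solution converges as $\e\to0$ to the symmetric heterogeneous diffusion $X^0$. We remove the semimartingale assumption and determine the whole range of exponents. If the Stratonovich sums are required to converge along all sequences of partitions satisfying the usual ratio condition, then a solution exists if and only if $\alpha\in(-1,1]$, and it is unique among all continuous adapted processes. If only equidistant partitions are used, then uniqueness and selection both fail. For every $\alpha\in(-1,1)$ we find the exact order of the uniform distance from the solution to $X^0$ and the limit of the normalized error. A transition occurs at $\alpha=1/3$.
\end{abstract}

\section{Introduction}

The heterogeneous diffusion process of \cite{CCM} is described by the Stratonovich equation
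\begin{equation}\label{e:0}
X_t=x+\int_0^t|X_s|^\alpha\circ\di B_s,
\end{equation}
where $B$ is a Brownian motion and $|0|^\alpha:=0$ for all $\alpha$. For $\alpha<1$ put
\[
F_0(y)=\frac{|y|^{1-\alpha}}{1-\alpha}\sign y,\qquad
\Phi_0(u)=F_0^{-1}(u)=|(1-\alpha)u|^{\frac1{1-\alpha}}\sign u .
\]
\cite{PS20} showed that for $\alpha\in(-1,1)$ the \emph{benchmark solution}
\begin{equation}\label{e:bench}
X^0_t=\Phi_0\big(F_0(x)+B_t\big)
\end{equation}
is one of infinitely many solutions of \eqref{e:0}. Others stay at the origin for a positive time or, for $\alpha\in(0,1)$, are transforms of a skew Brownian motion. Different interpretations of the stochastic integral lead to skew Bessel processes, see \cite{CP}.

A classical way to choose among the solutions of an ill-posed equation, going back to \cite{BB}, is to add a small noise and let it vanish. For \eqref{e:0} this leads to the equation
\begin{equation}\label{e:main}
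X^\e_t=x+\int_0^t|X^\e_s|^\alpha\circ\di B_s+\e W_t
\end{equation}
with a Brownian motion $W$ independent of $B$. The strongest result on \eqref{e:main} known to us is the following.

\begin{thm}[\cite{PS23}]\label{t:PS}
Let $\alpha\in(0,1)$ and $\e>0$. Equation \eqref{e:main} has exactly one strong solution $X^\e$ whose bracket $[|X^\e|^\alpha,B]$ is absolutely continuous. As $\e\to0$, it converges to $X^0$ uniformly on compacts in probability.
\end{thm}

For $\alpha\in(-1,0]$ the same paper constructs a weak solution of the formal It\^o version of \eqref{e:main}, with a principal value drift.

Theorem \ref{t:PS} leaves three questions. Does the noise alone restore uniqueness, without an assumption on the bracket? What happens for negative $\alpha$, where the coefficient is unbounded at the origin? How fast is the selection? In this paper we answer all three.

The answer to the first question depends on the meaning of the Stratonovich integral. If its approximating sums converge regardless of the choice of partitions, in the sense of Definition~\ref{d:sol}, then no assumption is needed. Equation \eqref{e:main} has a unique continuous adapted solution for $\alpha\in(-1,1]$ and no solution for any other $\alpha$. If the sums are only required to converge along equidistant partitions, for example the dyadic ones, then there are solutions uniformly close to any prescribed continuous path that starts at $x$ and avoids the origin. With this second reading, Theorem \ref{t:PS} becomes false when the assumption on the bracket is dropped.

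The unique solution selects $X^0$ for all $\alpha\in(-1,1)$. Moreover, for all $T>0$ and $p\ge1$,
\begin{equation}\label{e:rate}
\Big(\E\sup_{t\le T}|X^\e_t-X^0_t|^p\Big)^{1/p}\asymp
\begin{cases}
\e^{1/(1-\alpha)},&\alpha\in(-1,0),\\
\e,&\alpha\in[0,1/3),\\
\e\sqrt{\ln(1/\e)},&\alpha=1/3,\\
\e^{(1-\alpha)/(2\alpha)},&\alpha\in(1/3,1),
\end{cases}
\qquad\e\to0,
\end{equation}
where $\asymp$ means that the ratio of the two sides stays between two positive constants. For $\alpha<1/3$ the leading error is the linear response to $W$. For $\alpha\ge1/3$ it is created during the visits to the origin, and in the limit it is driven by a new Brownian motion, independent of both $B$ and $W$.

We take from \cite{PS23} the Lamperti transformation of \eqref{e:main}, the rotation of the two noises, and the use of the method of \cite{LG} for the transformed equation. The observation that the modulus of a transformed solution is a reflected Brownian motion, and the exclusion of skewness for $\alpha\le0$, appear in \cite{PS20} for $\e=0$, the latter for homogeneous strong Markov solutions. Equations with symmetric integrals have been studied beyond semimartingales by \cite{RV} and \cite{CR}, in classes of processes for which suitable variations are assumed to exist. Here the required information on the quadratic variation is derived from the equation itself.

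\section{Preliminaries and the main results}

Let $(\Omega,\rF,\bF,\P)$ be a filtered probability space satisfying the usual conditions and carrying a two-dimensional $\bF$-Brownian motion $(B,W)$. The filtration may be larger than that of $(B,W)$, so our uniqueness statements cover weak solutions. The initial value $x\in\bR$ is fixed. We abbreviate uniform convergence on compacts in probability to u.c.p., and write $\|\cdot\|_p$ for the norm of $L^p(\P)$. The letters $c,C$ stand for positive constants that may vary. We set $(y)^a=|y|^a\sign y$ and
\[
\sigma(y)=|y|^\alpha,\qquad \sigma_\e(y)=\sqrt{\sigma(y)^2+\e^2},\qquad F_\e(y)=\int_0^y\frac{\di z}{\sigma_\e(z)} .
\]

A \emph{sequence of partitions} always consists of deterministic, locally finite partitions $D_n=\{0=t_0<t_1<\cdots\}$ of $[0,\infty)$ whose mesh $\|D_n\|$ is finite and tends to zero. It is called \emph{admissible} if
\[
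\sup_n\sup_{k\ge1}\frac{t_{k+1}}{t_k}<\infty .
\]
This is the usual condition in the calculus of unbounded functions of Brownian motion. It holds for equidistant partitions. We write $h_k=t_{k+1}-t_k$, $\Delta_kY=Y_{t_{k+1}}-Y_{t_k}$ and
\[
S^{D_n}(Y)_t=\sum_{t_k<t}\frac{Y_{t_k}+Y_{t_{k+1}}}2\,\Delta_kB
=\sum_{t_k<t}Y_{t_k}\Delta_kB+\frac12\sum_{t_k<t}\Delta_kY\Delta_kB .
\]
The bracket $[Y,Z]$ along $\{D_n\}$ is the u.c.p.\ limit of $\sum_{t_k<t}\Delta_kY\Delta_kZ$. If $Y$ is continuous and adapted and $M,N$ are continuous semimartingales, then along any sequence of partitions
\begin{equation}\label{e:std}
\sum_{t_k<t}Y_{t_k}\Delta_kM\to\int_0^tY\,\di M,\qquad
\sum_{t_k<t}Y_{t_k}\Delta_kM\Delta_kN\to\int_0^tY\,\di\qv{M,N}
\end{equation}
in u.c.p., see \cite[Chapter II]{Protter}. For local times we refer to \cite[Chapter VI]{RY}.

\begin{dfn}\label{d:sol}
A continuous $\bF$-adapted process $X$ \emph{solves \eqref{e:main} along} $\{D_n\}$ if
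\[
S^{D_n}(|X|^\alpha)\to X-x-\e W\quad\text{in u.c.p.}
\]
It is a \emph{solution} of \eqref{e:main} if it solves \eqref{e:main} along every admissible sequence. A solution is \emph{strong} if it is adapted to the augmented filtration of $(B,W)$.
\end{dfn}

The definition makes no assumption on the variation of $X$, on the Markov property, or on the time spent at zero. It does not even require the It\^o integral and the bracket to exist separately.

\begin{thm}\label{t:wp}
Let $\e>0$.

\noindent 1. For $\alpha\in(-1,1]$, equation \eqref{e:main} has a unique solution $X^\e$. It is strong, and $F_\e(X^\e)$ is a Brownian motion started at $F_\e(x)$. Along every admissible sequence the left-point sums converge to the It\^o integral $\int|X^\e|^\alpha\,\di B$, and the bracket $[|X^\e|^\alpha,B]$ exists.

\noindent 2. For $\alpha\notin(-1,1]$, equation \eqref{e:main} has no solution on $[0,\infty)$.
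\end{thm}

\begin{rem}
For $\alpha\in[0,1]$ the process $X^\e$ solves \eqref{e:main} along all sequences of partitions (Lemma~\ref{l:pos}). In this range the theorem therefore remains true if the word ``admissible'' is deleted from Definition~\ref{d:sol}.
\end{rem}

The next two theorems concern smaller families of partitions. The first one shows in particular that $X^\e$ is the process of Theorem \ref{t:PS} when $\alpha\in(0,1)$.

\begin{thm}\label{t:one}
Let $\e>0$, $\alpha\in(0,1]$, and fix any sequence of partitions $\{D_n\}$. Then $X^\e$ is the only process that solves \eqref{e:main} along $\{D_n\}$ and whose bracket $[|X|^\alpha,B]$ has zero quadratic variation along $\{D_n\}$.
\end{thm}

\begin{thm}\label{t:flex}
Let $\e\ge0$ and $\alpha\ne0$, and let $x\neq0$ if $\alpha<0$. Let $\varphi$ be a continuous function with $\varphi(0)=x$ and $\varphi(t)\ne0$ for $t>0$. For every $\eta>0$ there is a continuous process $X$, adapted to the augmented filtration of $(B,W)$, such that
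\[
\sup_{t\ge0}|X_t-\varphi(t)|\le\eta\quad\text{a.s.}
\]
and $X$ solves \eqref{e:main} along $D_n=\{0,h_n,2h_n,\dots\}$ for every sequence $h_n\to0$. The It\^o integral and the bracket exist separately along these partitions.
\end{thm}

Finally we turn to the selection problem. Let $L$ be the local time at zero of the Brownian motion $U^0=F_0(x)+B$, normalized as an occupation density. For $\e\in(0,1/2]$ put
\[
r_\e=\begin{cases}\e,&\alpha<1/3,\\ \e\sqrt{\ln(1/\e)},&\alpha=1/3,\\ \e^{(1-\alpha)/(2\alpha)},&\alpha>1/3,\end{cases}
\qquad
c_\alpha^2=\begin{cases}6,&\alpha=1/3,\\[1mm]
\displaystyle4\int_0^\infty\frac{\sqrt{1+y^{2\alpha}}-y^\alpha}{1+y^{2\alpha}}\,\di y,&\alpha>1/3.\end{cases}
\]
For example, $c^2_{1/2}=4\pi-8$.

\begin{thm}\label{t:sel}
Let $\alpha\in(-1,1)$, and let $X^\e$ be the solution of \eqref{e:main}. Then \eqref{e:rate} holds for all $T>0$ and $p\geq 1$. Furthermore, as $\e\to0$, the following is true.

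\noindent 1. If $\alpha<1/3$, then
\[
\frac{X^\e_t-X^0_t}{\e}\to|X^0_t|^\alpha\int_0^t|X^0_s|^{-\alpha}\,\di W_s
\]
in probability for every $t>0$. For $\alpha\in(0,1/3)$ the convergence is u.c.p.

\noindent 2. If $\alpha\ge1/3$, then
\[
\Big(B,W,\frac{X^\e-X^0}{r_\e}\Big)\to\Big(B,W,\big(c_\alpha|X^0_t|^\alpha\,\widetilde W_{L_t}\big)_{t\ge0}\Big)
\]
in law in $C([0,\infty),\bR^3)$, where $\widetilde W$ is a Brownian motion independent of $(B,W)$.
\end{thm}

Section \ref{s:ex} constructs the solution. Theorems \ref{t:wp} and \ref{t:one} are proved in Section \ref{s:un}, and the other two theorems in Sections \ref{s:flex} and \ref{s:sel}.

\section{Analysis of the transformed SDE}\label{s:ex}

In this section and the next, $\e>0$ is fixed and constants may depend on it. For $\alpha\le1$, $F_\e$ is an odd homeomorphism of $\bR$. Put
\[
\Phi=F_\e^{-1},\qquad g=\sigma\circ\Phi,\qquad\rho=\sigma_\e\circ\Phi,\qquad G=\frac g\rho,\qquad H=\frac\e\rho .
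\]
The last four functions are even, non-negative, and smooth and monotone on $(0,\infty)$. We have $G^2+H^2=1$ and, outside the origin,
\begin{equation}\label{e:der}
\Phi'=\rho,\qquad\rho'=Gg'=\alpha(\Phi)^{2\alpha-1}.
\end{equation}
If $\alpha\in(0,1]$, then $\Phi\in C^1(\bR)$ and $\Phi'(0)=\e$, so that
\begin{equation}\label{e:gpos}
g(u)+|ug'(u)|\le C|u|^\alpha,\qquad0<|u|\le1 .
\end{equation}
If $\alpha<0$, put $\gamma=|\alpha|/(1+|\alpha|)$, and note that $\gamma<1/2$ exactly when $\alpha>-1$. Here $|\Phi|\ge|\Phi_0|$, $\Phi/\Phi_0\to1$ at zero, and $u\Phi'(u)\le\Phi(u)$ for $u>0$ by concavity. Hence for $u\ne0$
\begin{equation}\label{e:gneg}
\begin{gathered}
g(u)+|ug'(u)|\le C|u|^{-\gamma},\qquad g(u)\ge c|u|^{-\gamma}\,\bI(|u|\le1),\\
0\le1-G(u)\le H(u)^2\le C|u|^{2\gamma}.
\end{gathered}
\end{equation}

The following lemma is proved in \cite[Section 3]{PS23} for $\alpha\in(0,1)$. The argument extends to the whole range, and we include it for completeness.

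\begin{lem}\label{l:U}
For $\alpha\in(-1,1]$, strong existence and pathwise uniqueness hold for
\begin{equation}\label{e:U}
U_t=F_\e(x)+\int_0^tG(U_s)\,\di B_s+\int_0^tH(U_s)\,\di W_s .
\end{equation}
The solution is a Brownian motion started at $F_\e(x)$.
\end{lem}

\begin{proof}
The last claim follows from L\'evy's theorem. Given independent Brownian motions $U$ and $V$ with $U_0=F_\e(x)$, the formulas
\begin{equation}\label{e:rot}
\di B=G(U)\,\di U-H(U)\,\di V,\qquad\di W=H(U)\,\di U+G(U)\,\di V
\end{equation}
define independent Brownian motions for which \eqref{e:U} holds. So a weak solution exists.

Let $U,\widetilde U$ be two solutions with the same noise, and put $R=U-\widetilde U$. The function $f=|G'|+|H'|$ is integrable on $\bR$. Since $G$ and $H$ are even and take values in $[0,1]$,
\[
|G(u)-G(v)|^2+|H(u)-H(v)|^2\le\int_v^uf(a)\,\di a,\qquad v<u,\quad uv\ne0 .
\]
For $\theta\in[0,1]$ the martingale $M^\theta=\theta U+(1-\theta)\widetilde U$ satisfies $\frac12\di t\le\di\qv{M^\theta}\le\di t$, because $G,H\ge0$. By Tanaka's formula its local times at time $t$ have mean at most $\sqrt t$. Thus
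\[
\E\int_0^t\frac{\bI(R_s>0)}{R_s}\,\di\qv R_s\le\int_0^1\E\int_0^tf(M^\theta_s)\,\di s\,\di\theta\le2\sqrt t\int_\bR f(a)\,\di a<\infty .
\]
By the occupation formula and right continuity in the level, the local time of $R$ at zero vanishes. Hence $\E R_t^+=0$, and $R=0$ by symmetry. The Yamada--Watanabe theorem completes the proof.
\end{proof}

\subsection{Brackets of singular functions}

For the uniqueness proof we need a wider class of processes. We call $U$ a \emph{Brownian motion perturbed at zero} if $U=U_0+\beta+K$, where $U_0$ is deterministic, $\beta$ is a standard $\bF$-Brownian motion, and $K$ is a continuous adapted process of locally bounded variation, with $K_0=0$ and $\di K$ carried by $\{U=0\}$. Let $(P_t)$ be the Brownian semigroup.

\begin{lem}\label{l:M}
Let $U$ be a Brownian motion perturbed at zero. For every even Borel function $f\ge0$ and $s<t$,
\begin{equation}\label{e:M}
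\E[f(U_t)\mid\rF_s]=P_{t-s}f(U_s)\le\frac1{\sqrt{t-s}}\int_\bR f(u)\,\di u .
\end{equation}
In particular, $U_t\ne0$ a.s.\ and $\E|U_t|^{-a}\le Ct^{-a/2}$ for $t>0$ and $a\in(0,1)$.
\end{lem}

\begin{proof}
It suffices to consider bounded continuous $f$. Since $(P_rf)'(0)=0$, the term with $\di K$ disappears from It\^o's formula, and
\begin{equation}\label{e:rep}
\di\big(P_{t-v}f(U_v)\big)=(P_{t-v}f)'(U_v)\,\di\beta_v,\qquad v<t .
\end{equation}
This bounded martingale converges to $f(U_t)$ as $v\uparrow t$.
\end{proof}

For $0\ne\alpha\le1/2$ the derivative $g'$ is not locally square integrable. We therefore estimate the bracket sums directly, instead of applying a generalized It\^o formula to $g(U)$. Suppose that $f$ is even, $C^1$ outside zero, and $|f(u)|+|uf'(u)|\le C|u|^p$ for all $u\ne0$, where $p\in(-1/2,1]$. Then for $s,h>0$
\begin{equation}\label{e:inc}
\E\big[|f(U_{s+h})-f(U_s)|^2\mid\rF_s\big]^{1/2}\le C\sqrt h\,|U_s|^{-p^-}\big(|U_s|+\sqrt h\big)^{p^+-1},
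\end{equation}
where $p^\pm=\max(\pm p,0)$. Indeed, by \eqref{e:M} and scaling it is enough to bound $\|f(u+\zeta)-f(u)\|_2$ for a standard normal $\zeta$. For $|u|\le1$ it is at most $C|u|^{-p^-}$, since $2p>-1$. For $|u|>1$ the event $\{|\zeta|\le|u|/2\}$ contributes at most $C|u|^{p-1}$, by the mean value theorem. The contribution of its complement decays faster than any power of $|u|$, by H\"older's inequality with an exponent $m>2$ such that $mp>-1$.

\begin{lem}\label{l:br}
Let $U$ be a Brownian motion perturbed at zero. Let $f$ be even and $C^1$ outside zero, with $|f(u)|+|uf'(u)|\le C|u|^p$ for $0<|u|\le1$. Let $N$ be a continuous martingale with $\di\qv N\le C|U|^{2q}\di t$. Assume that
\[
p>-1/2,\qquad q\ge0,\qquad p+q>0,\qquad p^++q\le1 .
\]
Then $[f(U),N]=\int f'(U)\,\di\qv{U,N}$ along every admissible sequence. If $p>0$, this holds along every sequence of partitions.
\end{lem}

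\begin{proof}
We work on $[0,T]$. As $U$ is continuous, we may assume that $f$ has compact support, so that \eqref{e:inc} applies. Call an index $k$ regular if $t_{k+1}\le Mt_k$. Here $M$ is the admissibility constant, or $M=2$ if $p>0$.

The irregular indices are negligible. If $p\le0$, only $k=0$ is irregular, and $\E|\Delta_0f(U)\Delta_0N|\le C(1+t_1^{p/2})\sqrt{t_1}\to0$. If $p>0$, then $f$ is bounded. The right endpoints of the irregular intervals are at most $2\|D_n\|$, and each is at least twice the previous one. These intervals therefore contribute at most $C\|D_n\|^{1/2}$ in $L^1$.

By \eqref{e:M}, $\E[(\Delta_kN)^2\mid\rF_{t_k}]\le Ch_k(|U_{t_k}|+\sqrt{h_k})^{2q}$. Together with \eqref{e:inc} and $p^++q\le1$, this gives
\[
\E\big[|\Delta_kf(U)\Delta_kN|\mid\rF_{t_k}\big]\le Ch_k|U_{t_k}|^{p+q-1},\qquad k\ge1 .
\]
Summing over regular $k$ with $t_k<T$ and using \eqref{e:M} again, we get
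\[
\E\sum\bI(|U_{t_k}|\le2\delta)\,|\Delta_kf(U)\Delta_kN|\le C\delta^{p+q}\sum\frac{h_k}{\sqrt{t_k}}\le C\delta^{p+q}
\]
uniformly in $n$. The Kunita--Watanabe inequality gives the same bound for $\E\int_0^T\bI(|U|\le2\delta)|f'(U)|\,|\di\qv{U,N}|$.

Let $\chi\colon\bR\to[0,1]$ be continuous, equal to $0$ on $[-\delta,\delta]$ and to $1$ outside $[-2\delta,2\delta]$. Then $\chi(U_{t_k})\Delta_kf(U)=((\chi f')(U_{t_k})+o(1))\Delta_kU$ a.s., uniformly in $k$. By \eqref{e:std},
\[
\sum_{t_k<t}\chi(U_{t_k})\Delta_kf(U)\Delta_kN\to\int_0^t(\chi f')(U)\,\di\qv{U,N}
\]
in u.c.p. It remains to let $\delta\to0$.
\end{proof}

\subsection{Construction of the solution}

\begin{lem}\label{l:pos}
Let $\alpha\in[0,1]$, and let $U=F_\e(x)+\beta+K$ be a Brownian motion perturbed at zero with $\di\beta=G(U)\,\di B+H(U)\,\di W$. Put $X=\Phi(U)$. Along every sequence of partitions, the left-point sums converge to $\int|X|^\alpha\di B$, the bracket $[|X|^\alpha,B]$ exists and is absolutely continuous, and
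\[
S^{D_n}(|X|^\alpha)\to X-x-\e W-\Phi'(0)K\quad\text{in u.c.p.}
\]
Thus $X$ solves \eqref{e:main} along a given sequence if and only if $K=0$.
\end{lem}

\begin{proof}
Let $\alpha>0$. The left-point sums converge by \eqref{e:std}. By \eqref{e:gpos}, Lemma \ref{l:br} applies with $p=\alpha$ and $q=0$. In view of \eqref{e:der} it yields $[g(U),B]=\int\rho'(U)\,\di t$. Since $\Phi''=\rho'$ is locally integrable, the It\^o--Tanaka formula gives
\[
X_t=x+\int_0^tg(U_s)\,\di B_s+\e W_t+\Phi'(0)K_t+\frac12\int_0^t\rho'(U_s)\,\di s,
\]
and the claim follows. If $\alpha=0$, then $\Phi$ is linear and $X=x+B+\e W+\Phi'(0)K$. Also $|X_{t_k}|^0=1$ a.s.\ for $k\ge1$. So the bracket vanishes, and the left-point sums converge to $B$.
\end{proof}

For negative $\alpha$ we use the It\^o formula of \cite[Theorem 4.1]{FPS}. It states that if $U$ is a Brownian motion and $\Psi$ is absolutely continuous with a locally square integrable derivative $\psi$, then $[\psi(U),U]$ exists along every admissible sequence and
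\begin{equation}\label{e:FPS}
\Psi(U_t)=\Psi(U_0)+\int_0^t\psi(U_s)\,\di U_s+\frac12[\psi(U),U]_t .
\end{equation}

\begin{lem}\label{l:neg}
Let $\alpha\in(-1,0)$, and let $U$ solve \eqref{e:U}. Then $X=\Phi(U)$ is a solution of \eqref{e:main}. Along every admissible sequence, the left-point sums converge to $\int|X|^\alpha\di B$ and the bracket $[|X|^\alpha,B]$ exists.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1-2\gamma)$. By \eqref{e:gneg} and \eqref{e:inc}, for $k\ge1$ and $t\in(t_k,t_{k+1}]$,
\[
\E|g(U_t)-g(U_{t_k})|^2\le Ch_k^{\eta/2}\,\E|U_{t_k}|^{-2\gamma-\eta}\le C\|D_n\|^{\eta/2}\,t_k^{-\gamma-\eta/2}.
\]
For $k=0$ the left side is at most $C(1+t^{-\gamma})$. By admissibility,
\begin{equation}\label{e:L2}
\sum_{t_k<T}\int_{t_k}^{t_{k+1}}\E|g(U_t)-g(U_{t_k})|^2\,\di t\to0,\qquad\sum_{t_k<T}h_k\,\E|\Delta_kg(U)|^2\to0 .
\end{equation}
The first relation gives the convergence of the left-point sums.

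The process $V=\int G(U)\,\di W-\int H(U)\,\di B$ is a Brownian motion independent of $U$, and \eqref{e:rot} holds. Thus $\di B=\di U+\di N+\di N^\perp$, where
\[
N=\int(G(U)-1)\,\di U,\qquad N^\perp=-\int H(U)\,\di V .
\]
Put $f=\rho-g=\e^2/(\rho+g)$, so that $f'=(G-1)g'$ outside zero. Then
\[
\Delta_kg(U)\Delta_kB=\Delta_k\rho(U)\Delta_kU-\Delta_kf(U)\Delta_kU+\Delta_kg(U)\Delta_kN+\Delta_kg(U)\Delta_kN^\perp .
\]
By \eqref{e:gneg}, Lemma \ref{l:br} applies to the second term with $(p,q)=(\gamma,0)$, and to the third with $(p,q)=(-\gamma,2\gamma)$. It gives
\[
[f(U),U]=\int\big((G-1)g'\big)(U)\,\di t=[g(U),N],
\]
so these two terms cancel in the limit. Given $U$, the variables $\Delta_kN^\perp$ are independent and centred, with variances at most $h_k$. By Doob's inequality and \eqref{e:L2}, the sums of the fourth terms tend to zero in u.c.p.

Since $\rho$ is locally square integrable, \eqref{e:FPS} now shows that $[g(U),B]=[\rho(U),U]$ exists and
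\[
X_t=x+\int_0^t\rho(U_s)\,\di U_s+\frac12[g(U),B]_t .
\]
Finally, $\rho(U)\,\di U=g(U)\,\di B+\e\,\di W$.
\end{proof}

\section{Analysis of the SDE \eqref{e:main} without assumptions on the bracket}\label{s:un}

Unless stated otherwise, $\alpha\in\bR$ in this section. For a continuous adapted process $X$ with $X_0=x$, put $Y=|X|^\alpha$ and introduce the local errors
\[
e_k=\Delta_kX-\e\Delta_kW-\frac{Y_{t_k}+Y_{t_{k+1}}}2\,\Delta_kB .
\]
By continuity of $X$ and $W$, the process $X$ solves \eqref{e:main} along $\{D_n\}$ if and only if $\sum_{t_k<t}e_k\to0$ in u.c.p.

\subsection{Structure of an arbitrary solution}

The next lemma replaces the semimartingale assumption. Its proof combines the refinement argument of the Saks--Henstock lemma with the random signs used in Orlicz's theorem on unconditional convergence.

\begin{lem}\label{l:sq}
If $X$ is a solution of \eqref{e:main}, then along every admissible sequence
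\begin{equation}\label{e:sq}
\sum_{t_k<T}e_k^2\stackrel{\P}{\to}0\quad\text{for all }T>0 .
\end{equation}
\end{lem}

\begin{proof}
Clearly $e_0\to0$ in probability. Let $I_n=\{k\ge1\colon t_k<T\}$. We first show that $\sum_{k\in J_n}e_k\to0$ in probability for arbitrary deterministic sets $J_n\subseteq I_n$.

Fix $n$ and divide every interval of $D_n$ into $m$ equal parts. As $m\to\infty$ we get an admissible sequence. Hence the sum of the local errors over the parts of any one interval of $D_n$ tends to zero in probability. Let $\Sigma_{n,m}$ be the total of these sums over the intervals with indices in $I_n\setminus J_n$, and choose $m_n$ with $\E(1\wedge|\Sigma_{n,m_n}|)\le1/n$.

Now form $D_n'$ from $D_n$ by dividing only the intervals with indices in $I_n\setminus J_n$, each into $m_n$ equal parts. The first interval is unchanged, so $\{D_n'\}$ is admissible. Therefore $\sum_{k\in J_n}e_k+\Sigma_{n,m_n}\to0$ in probability, which proves the claim.

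Since the sets $J_n$ were arbitrary,
\[
\max_{(\theta_k)\in\{-1,1\}^{I_n}}\E\Big(1\wedge\Big|\sum_{k\in I_n}\theta_ke_k\Big|\Big)\to0 .
\]
The same expectation thus tends to zero when the $\theta_k$ are independent symmetric signs, independent of everything else. Conditionally on $(e_k)$, the sum $\sum\theta_ke_k$ has second moment $\sum e_k^2$ and fourth moment at most $3(\sum e_k^2)^2$. By the Paley--Zygmund inequality, its square is at least $\frac12\sum e_k^2$ with conditional probability at least $1/12$. This implies \eqref{e:sq}.
\end{proof}

Put
\[
U=F_\e(X),\qquad\beta_t=\int_0^t\frac{\sigma(X_s)\,\di B_s+\e\,\di W_s}{\sigma_\e(X_s)} .
\]
By L\'evy's theorem $\beta$ is a Brownian motion.

\begin{lem}\label{l:str}
Suppose that $X$ solves \eqref{e:main} along a sequence of partitions for which \eqref{e:sq} holds. Then the processes
\[
\ell^\pm=U^\pm-U_0^\pm\mp\int\bI(\pm U>0)\,\di\beta
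\]
are non-decreasing, and they are constant on every interval where $U\ne0$. In particular,
\begin{equation}\label{e:str}
U=F_\e(x)+\int\bI(U\ne0)\,\di\beta+K,\qquad K=\ell^+-\ell^- ,
\end{equation}
is a semimartingale.
\end{lem}

\begin{proof}
Fix $r\ge0$ and $\delta\in(0,1)$, and let $\tau=\inf\{t\ge r\colon|X_t|\notin(\delta,1/\delta)\}$. For $t\ge r$, let $\sum'$ denote summation over the partition intervals contained in $[r,t\wedge\tau]$. Uniformly over these intervals,
\[
\Delta_kY=(\sigma'(X_{t_k})+o(1))\Delta_kX,\qquad\Delta_kX=(Y_{t_k}+o(1))\Delta_kB+\e\Delta_kW+e_k .
\]
By \eqref{e:sq} and the Cauchy--Schwarz inequality, $\sum'|e_k\Delta_kB|\to0$ in probability. We apply \eqref{e:std}, after changing $\sigma$ outside $\{\delta\le|y|\le1/\delta\}$ to a smooth function, and find that $\sum'\Delta_kY\Delta_kB\to\int_r^{t\wedge\tau}(\sigma\sigma')(X_s)\,\di s$. Since $\sum'e_k\to0$, it follows that
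\[
\di X=\sigma(X)\,\di B+\e\,\di W+\tfrac12(\sigma\sigma')(X)\,\di t\quad\text{on }[r,\tau].
\]
As $F_\e''=-\sigma\sigma'/\sigma_\e^3$, It\^o's formula gives $\di U=\di\beta$ on $[r,\tau]$. Taking all rational $r$ and $\delta$, we see that a.s.\ $U-\beta$ is constant on every interval where $U\ne0$. So are $\ell^\pm$.

Let $a>0$, with $a<U_0$ if $U_0>0$. Put $\tau_0=0$ and
\[
\tau_i'=\inf\{t\ge\tau_{i-1}\colon U_t\ge a\},\qquad\tau_i=\inf\{t\ge\tau_i'\colon U_t=0\},\qquad i\ge1 .
\]
Let $\theta^a=\sum_i\bI_{(\tau_i',\tau_i]}$, and let $\nu^a_t$ be the number of $i$ with $0<\tau_i'\le t$. By the previous step $\int_0^t\theta^a\,\di\beta=\sum_i(U_{\tau_i\wedge t}-U_{\tau_i'\wedge t})$, and hence
\[
\Big|U_t^+-U_0^+-\int_0^t\theta^a\,\di\beta-a\nu^a_t\Big|\le a .
\]
For almost every $t$ we have $\bI(U_t>a)\le\theta^a_t\le\bI(U_t>0)$. Thus $a\nu^a\to\ell^+$ in u.c.p.\ as $a\to0$, and $\ell^+$ is non-decreasing. The same argument applies to $-U$.
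\end{proof}

\begin{lem}\label{l:zero}
If $X$ is a solution of \eqref{e:main}, then $X$ spends zero time at $0$. Consequently $U=F_\e(x)+\beta+K$ is a Brownian motion perturbed at zero, and the variation of $K$ on every bounded interval is integrable.
\end{lem}

\begin{proof}
Let $\mu=\int_0^T\P(X_t=0)\,\di t$. By continuity of translations in $L^1$ and bounded convergence,
\[
\int_h^T\P(X_t=X_{t+h}=0)\,\di t\to\mu,\qquad h\to0 .
\]
Averaging over shifts, we find $\theta_h\in[h,2h)$ with the following property. For the partition $\{0,\theta_h,\theta_h+h,\theta_h+2h,\dots\}$ and the events $A_k=\{X_{t_k}=X_{t_{k+1}}=0\}$,
\[
\E\sum h\,\bI(A_k)\ge\mu-o(1),
\]
where the sum is over $k\ge1$ with $t_k<T$. These partitions form an admissible sequence whenever $h\to0$. On $A_k$ we have $e_k=-\e\Delta_kW$. So for any $\delta>0$
\[
\sum h\,\bI(A_k)\le T\wedge\frac{\sum e_k^2}{\e^2\delta^2}+\sum h\,\bI\big(|\Delta_kW|\le\delta\sqrt h\big).
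\]
Taking expectations and using Lemma \ref{l:sq}, we get $\mu\le\delta T$. Hence $\mu=0$.

The second assertion now follows from \eqref{e:str}. Finally, $\E(\ell^+_t+\ell^-_t)=\E|U_t|-|U_0|$ is finite by \eqref{e:M}.
\end{proof}

It remains to exclude the term $K$, which describes an arbitrary path-dependent skewness at the origin. For $\alpha\in[0,1]$ this is done by Lemma \ref{l:pos}. For negative $\alpha$ we show that a non-zero $K$ would make the Stratonovich sums diverge.

\begin{lem}\label{l:K}
If $\alpha\in(-1,0)$ and $X$ is a solution of \eqref{e:main}, then $K=0$.
\end{lem}

\begin{proof}
Fix $0<s<t$ and an $\rF_s$-measurable variable $\xi$ with $|\xi|\le1$, and put $\kappa=\E[\xi(K_t-K_s)]$. It suffices to prove that $\kappa=0$. Then $K$ is a continuous martingale of locally bounded variation, so it vanishes.

For $0<h<1\wedge(s/2)$ and $\theta\in[0,h)$, put $v_k=s+\theta+kh$ and
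\[
Q(h,\theta)=h^{\gamma/2}\sum_{k\ge0,\ v_k<t}g(U_{v_{k+1}})(B_{v_{k+1}}-B_{v_k}) .
\]

\emph{Step 1: $\sup_\theta\E|Q(h,\theta)|\to0$ as $h\to0$.}
Take any $h_n\to0$ and $\theta_n\in[0,h_n)$. Continue the grid $(v_k)$ to the left until it reaches $[h_n,2h_n)$, and add the point $0$. This gives an admissible sequence, so the Stratonovich sums over $\{k\ge0\colon v_k<t\}$ converge in probability. The corresponding left-point sums are bounded in $L^2$, since $\E g(U_v)^2\le C$ for $v\ge s$. Hence the right-point sums are tight, and $Q(h_n,\theta_n)\to0$ in probability.

We check that $Q(h,\theta)$ is bounded in $L^2$. For some $m>2$, the variables $g(U_v)$, $v\ge s$, are bounded in $L^m$. So every summand has second moment at most $Ch$, and the sum of the conditionally centred summands is bounded in $L^2$. By \eqref{e:inc},
\[
h^{\gamma/2}\big|\E[g(U_{v_{k+1}})(B_{v_{k+1}}-B_{v_k})\mid\rF_{v_k}]\big|\le Ch\,\psi_h(U_{v_k}),\qquad
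\psi_h(u)=\frac{h^{\gamma/2}|u|^{-\gamma}}{|u|+\sqrt h}.
\]
By scaling, $\int\psi_h=C$ and $\int\psi_h^2=Ch^{-1/2}$. Therefore \eqref{e:M} gives
\[
\E\Big(\sum_kh\,\psi_h(U_{v_k})\Big)^2\le C\sqrt h+C\sum_{k<l}\frac{h^2}{\sqrt{(l-k)h}}\le C .
\]
Uniform integrability completes this step.

\emph{Step 2: averaging over $\theta$.}
By Step 1,
\[
J_h:=\frac1h\int_0^h\E[\xi Q(h,\theta)]\,\di\theta=h^{\gamma/2-1}\int_s^t\E\big[\xi\,g(U_{v+h})(B_{v+h}-B_v)\big]\,\di v\to0 .
\]
Formula \eqref{e:rep} also holds for $f=g$, because $P_rg$ is smooth and even. By \eqref{e:M} the martingale in \eqref{e:rep} is then bounded in $L^2$. It converges to the value of $g(U)$ at the terminal time, since $g$ is continuous outside zero. As $\di\qv{\beta,B}=G(U)\,\di t$, we obtain
\[
\E\big[\xi\,g(U_{v+h})(B_{v+h}-B_v)\big]=\int_0^h\E\big[\xi\,\big(G\cdot(P_rg)'\big)(U_{v+h-r})\big]\,\di r .
\]
The function $g$ is a mixture of indicators of symmetric intervals, so $P_rg$ decreases to zero on $(0,\infty)$. Define a positive measure on $(0,\infty)$ by
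\[
\mu_h(\di a)=-h^{\gamma/2-1}\Big(\int_0^h(P_rg)'(a)\,\di r\Big)\di a .
\]
By \eqref{e:gneg}, $P_rg(0)\asymp r^{-\gamma/2}$ for $r\le1$, and $P_rg(\delta)\le C_\delta$ for $\delta>0$. Hence
\begin{equation}\label{e:mu}
c\le\mu_h((0,\infty))\le C,\qquad\mu_h((\delta,\infty))\le C_\delta h^{\gamma/2}.
\end{equation}
Let $\Lambda^a_z$ be the increment over $[s+z,t+z]$ of the local time of $U$ at the level $a$, and put $\lambda(a,z)=\E[\xi(\Lambda^a_z-\Lambda^{-a}_z)]$. Since $G\cdot(P_rg)'$ is odd, the occupation formula yields
\begin{equation}\label{e:J}
J_h=h^{\gamma/2-1}\int_0^h\int_0^\infty G(a)(P_rg)'(a)\,\lambda(a,h-r)\,\di a\,\di r .
\end{equation}
All integrals converge absolutely by \eqref{e:M} and \eqref{e:mu}.

\emph{Step 3: identification of the limit.}
Tanaka's formula for $\pi_a(u)=\max(-a,\min(u,a))$ gives
\[
\tfrac12(\Lambda^a_z-\Lambda^{-a}_z)=K_{t+z}-K_{s+z}+\int_{s+z}^{t+z}\bI(-a<U\le a)\,\di\beta-\pi_a(U_{t+z})+\pi_a(U_{s+z}) .
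\]
The stochastic integral is orthogonal to $\xi$. Hence $|\lambda(a,z)-2\kappa|\le C(a\wedge1)+o(1)$ as $z\to0$, uniformly in $a>0$. Since $G(0+)=1$, relations \eqref{e:mu} and \eqref{e:J} show that
\[
J_h=-2\kappa\,\mu_h((0,\infty))+o(1).
\]
As $J_h\to0$ and $\mu_h((0,\infty))\ge c$, we conclude that $\kappa=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:wp}}

Let $\alpha\in(-1,1]$. Lemmas \ref{l:U}, \ref{l:pos} and \ref{l:neg} provide a strong solution with the stated properties. If $X$ is any solution, then Lemma \ref{l:zero} gives $U=F_\e(X)=F_\e(x)+\beta+K$ with $\di\beta=G(U)\,\di B+H(U)\,\di W$. By Lemma \ref{l:pos} or Lemma \ref{l:K}, $K=0$. So $U$ solves \eqref{e:U}, and uniqueness follows from Lemma \ref{l:U}.

Now let $\alpha\notin(-1,1]$, and suppose that $X$ is a solution. By Lemma \ref{l:zero}, $U=F_\e(X)$ satisfies \eqref{e:M}. In particular $|U_1|$ has an unbounded distribution. For $\alpha>1$ this is impossible, because $F_\e$ is bounded.

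Let $\alpha\le-1$, so that $\gamma\ge1/2$, and take $t_k=kh$. The maxima over $t_k\le2$ of $|e_k|$, $|\Delta_kX|$ and $|\Delta_kW|$ tend to zero in probability. Since $g\ge0$, it follows that
\begin{equation}\label{e:max}
\max_{t_k\le2}g(U_{t_k})|\Delta_kB|\stackrel{\P}{\to}0,\qquad h\to0 .
\end{equation}
Let $\nu$ be the number of $t_k\in[1,2]$ with $0<|U_{t_k}|\le h$. By \eqref{e:M}, $\E\nu\ge c$ and
\[
\E\nu^2\le C+C\sum_{k<l}\frac{h^2}{\sqrt{(l-k)h}}\le C .
\]
Hence $\P(\nu\ge1)\ge c$. At the first point $t_k$ counted by $\nu$ we have $g(U_{t_k})\ge ch^{-1/2}$, by \eqref{e:gneg}. The next increment of $B$ is independent of the past, and its modulus exceeds $\sqrt h$ with a fixed positive probability. This contradicts \eqref{e:max}. \qed

\subsection{Proof of Theorem \ref{t:one}}

By Lemma \ref{l:pos}, $X^\e$ has the required properties. Conversely, let $X$ solve \eqref{e:main} along $\{D_n\}$. As $Y=|X|^\alpha$ is continuous, the bracket $A=[Y,B]$ exists by \eqref{e:std}, and
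\[
e_k=\int_{t_k}^{t_{k+1}}(Y_s-Y_{t_k})\,\di B_s+\tfrac12\Delta_kA-\tfrac12\Delta_kY\Delta_kB .
\]
The sums of the squares of the first and third terms tend to zero in probability, by continuity of $Y$, localization and the It\^o isometry. If $A$ has zero quadratic variation, then \eqref{e:sq} holds, and Lemma \ref{l:str} applies.

By \eqref{e:str} and the It\^o--Tanaka formula, $X=\Phi(U)$ is a semimartingale with $\qv{X,W}_t=\e\int_0^t\bI(X_s\ne0)\,\di s$. On the other hand, the definition of $e_k$, \eqref{e:sq} and \eqref{e:std} give $\sum_{t_k<t}\Delta_kX\Delta_kW\to\e t$. So $X$ spends zero time at $0$, and $U$ is a Brownian motion perturbed at zero. Lemmas \ref{l:pos} and \ref{l:U} yield $K=0$ and $X=X^\e$. \qed

\section{Proof of Theorem \ref{t:flex}}\label{s:flex}

We remove the defect in the equation step by step, by adding small and rapidly oscillating terms. This scheme is borrowed from convex integration, which goes back to \cite{Nash}. Here the oscillations are correlated with $B$, so that they change the bracket by a prescribed amount.

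In this section ``adapted'' refers to the augmented filtration of $(B,W)$. For $h\in(0,1]$ we write $S^h$ for the Stratonovich sums along $t_k=kh$. The subadditive functional
\[
\|Z\|_*=\sum_{m\ge1}2^{-m}\,\E\Big(1\wedge\sup_{t\le m}|Z_t|\Big)
\]
metrizes the u.c.p.\ convergence. Let $\mathcal G$ be the linear space of continuous adapted processes $Y$ for which $S^h(Y)$ converges in u.c.p., as $h\to0$, to a continuous adapted process $S(Y)$.

\begin{lem}\label{l:osc}
Let $\Theta$ be a continuous adapted process with $\Theta_0=0$, let $w\colon(0,\infty)\to(0,\infty)$ be continuous, and let $\delta>0$. There is $R\in\mathcal G$ such that $R_0=0$, $|R_t|\le w(t)$ for $t>0$, and
\[
\|S(R)-\Theta\|_*\le\delta,\qquad\sup_{h\le1}\|S^h(R)\|_*\le\|\Theta\|_*+\delta .
\]
\end{lem}

\begin{proof}
There is an adapted process $a$, Lipschitz with a deterministic constant and vanishing outside a deterministic compact subset of $(0,\infty)$, such that $A=\frac12\int a\,\di t$ satisfies $\|A-\Theta\|_*\le\delta/2$. To obtain it, replace $\Theta$ by its average over a short preceding time interval. Then truncate the derivative of this average in size and in time, and average it over the past once more.

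For $r\in(0,1]$ put
\[
V_t=B_t-B_{(t-r)^+},\qquad Z_t=\sqrt{\ex r}\,\sin(V_t/\sqrt r),\qquad R=aZ .
\]
For small $r$ we have $|R|\le w$. With $\xi_k=\Delta_kZ\Delta_kB$,
\begin{equation}\label{e:three}
S^h(R)_t=\sum_{t_k<t}R_{t_k}\Delta_kB+\frac12\sum_{t_k<t}Z_{t_{k+1}}\Delta_ka\,\Delta_kB+\frac12\sum_{t_k<t}a_{t_k}\xi_k .
\end{equation}
Fix $T\ge1$. The constants below do not depend on $h$ and $r$. The suprema over $t\le T$ of the first two sums have $L^2$-norms at most $C\sqrt r$ and $C\sqrt{rh}$, respectively.

Consider the third sum. Since $\E[Z_{t_k}\Delta_kB]=0$, Gaussian integration by parts gives
\[
\E\xi_k=(h\wedge r)\sqrt\ex\;\E\cos(V_{t_{k+1}}/\sqrt r)=h\wedge r\quad\text{if }t_{k+1}\ge r .
\]
There are at most $r/h$ other indices, and for them $|\E\xi_k|\le Ch$. Moreover,
\[
\|\xi_k\|_2\le\|\Delta_kZ\|_4\|\Delta_kB\|_4\le C\sqrt{h(h\wedge r)} .
\]
The variable $\xi_k$ depends only on the increments of $B$ in $[(t_k-r)^+,t_{k+1}]$. Put $m=1+\lceil r/h\rceil$, so that $hm\le3$ and $m(h\wedge r)\le3r$. Within each residue class modulo $m$ the $\xi_k$ are independent, and a class contains at most $C/(hm)$ indices with $t_k<T$. Doob's inequality, applied to each class, yields
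\[
\Big\|\sup_{t\le T}\Big|\sum_{t_k<t}(\xi_k-h\wedge r)\Big|\Big\|_2\le Cm\sqrt{\frac{h\wedge r}m}+Cr\le C\sqrt r .
\]
Summation by parts gives the same bound with the weights $a_{t_k}$. Also $(h\wedge r)\sum_{t_k<t}a_{t_k}=2(1\wedge\frac rh)A_t+O(r)$. Consequently
\begin{equation}\label{e:unif}
\sup_{h\le1}\Big\|S^h(R)-\Big(1\wedge\frac rh\Big)A\Big\|_*\to0,\qquad r\to0 .
\end{equation}
We fix $r$ so small that $|R|\le w$ and this supremum is at most $\delta/2$.

To see that $R\in\mathcal G$, let $h\to0$ in \eqref{e:three}. The first sum converges to $\int R\,\di B$, and the second to zero. Uniformly in $k$,
\[
\Delta_kZ=\big(\sqrt\ex\cos(V_{t_k}/\sqrt r)+o(1)\big)\big(\Delta_kB-\Delta_k\widehat B\big),\qquad\widehat B_t=B_{(t-r)^+} .
\]
For $h\le r$ the increment $\Delta_k\widehat B$ is $\rF_{t_k}$-measurable. So the sums of $a_{t_k}\cos(V_{t_k}/\sqrt r)\Delta_k\widehat B\Delta_kB$ form a martingale with variance $O(h)$. By \eqref{e:std}, $\sum a_{t_k}\xi_k$ converges to $\sqrt\ex\int a\cos(V/\sqrt r)\,\di t$. Thus $R\in\mathcal G$, and both inequalities follow from \eqref{e:unif} and the choice of $A$.
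\end{proof}

We now construct $X$. The deterministic continuous function $Y^0=|\varphi|^\alpha$ belongs to $\mathcal G$, by the It\^o isometry and Doob's inequality. Fix $\eta'\in(0,1/2]$. Given $Y^j\in\mathcal G$, put
\[
X^{(j)}=\sign(\varphi(1))\,|Y^j|^{1/\alpha},\qquad\Theta^j=X^{(j)}-x-\e W-S(Y^j).
\]
Apply Lemma \ref{l:osc} to $\Theta^j$ with
\[
\delta=2^{-j},\qquad w=\eta'2^{-j-1}\frac{|\varphi|^\alpha}{1+|\varphi|}.
\]
Call the resulting process $R^j$, and set $Y^{j+1}=Y^j+R^j$. At every step $X^{(j)}_0=x$, so that $\Theta^j_0=0$ as required.

For $t>0$ the ratio $Y^j/|\varphi|^\alpha$ stays in $[1/2,3/2]$, where $y\mapsto y^{1/\alpha}$ is Lipschitz. Hence $|X^{(j+1)}-X^{(j)}|\le C_\alpha\eta'2^{-j}$. So $X^{(j)}$ converges uniformly to a continuous adapted process $X$, and $|X-\varphi|\le\eta$ if $\eta'$ is small. Also $Y^j\to Y=|X|^\alpha$ locally uniformly. Since
\[
\Theta^{j+1}=\big(X^{(j+1)}-X^{(j)}\big)+\big(\Theta^j-S(R^j)\big),
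\]
we have $\|\Theta^j\|_*\le C2^{-j}$, and therefore $\sup_h\|S^h(R^j)\|_*\le C2^{-j}$. For fixed $h$, $S^h(Y)=S^h(Y^j)+\sum_{i\ge j}S^h(R^i)$. It follows that
\[
\limsup_{h\to0}\|X-x-\e W-S^h(Y)\|_*\le\|X-X^{(j)}\|_*+\|\Theta^j\|_*+C2^{-j}\le C2^{-j}
\]
for every $j$. So $X$ solves \eqref{e:main} along all sequences of equidistant partitions. As $Y$ is continuous and adapted, the left-point sums converge by \eqref{e:std}, and hence so do the bracket sums. \qed

\section{Proof of Theorem \ref{t:sel}}\label{s:sel}

Now $\alpha\in(-1,1)$ and $\e\in(0,1/2]$, and constants do not depend on $\e$. We restore the index $\e$ in $\Phi_\e$, $G_\e$, $H_\e$. By \eqref{e:U},
\[
U^\e:=F_\e(X^\e)=F_\e(x)+B+N^\e,\qquad N^\e=\int(G_\e(U^\e)-1)\,\di B+\int H_\e(U^\e)\,\di W .
\]
Put $q_\e=2(1-G_\e)$, so that $H_\e^2\le q_\e\le2H_\e^2$. Then
\begin{equation}\label{e:N}
\qv{N^\e}=\int q_\e(U^\e)\,\di t,\qquad\qv{N^\e,B}=-\tfrac12\qv{N^\e},\qquad\qv{N^\e,W}=\int H_\e(U^\e)\,\di t .
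\end{equation}

\subsection{The upper bound}

We have $|\Phi_0|\le|\Phi_\e|\le|\Phi_1|$. The function $\Phi_1$ grows polynomially, and at most linearly if $\alpha\le0$. Since $U^\e$ is a Brownian motion and $|F_\e(x)|\le|F_0(x)|$, all moments of $\sup_{t\le T}|X^\e_t|$ are bounded in $\e$. With $b=\alpha^+/(1-\alpha)$ we also get
\begin{equation}\label{e:H}
H_\e(u)\le1\wedge\e|\Phi_\e(u)|^{-\alpha}\le1\wedge C\e\big(|u|^{-b}+|u|\big),\qquad u\ne0 .
\end{equation}
Note that $2b<1$ exactly when $\alpha<1/3$. In each of the three cases in the definition of $r_\e$, integration gives $\int_{-1}^1q_\e(u)\,\di u\le Cr_\e^2$. For $|u|>1$ we have $q_\e(u)\le Cr_\e^2u^2$. By the Markov property,
\[
\E\Big(\int_0^Tf(U^\e_t)\,\di t\Big)^m\le m!\Big(\sqrt T\int_\bR f(u)\,\di u\Big)^m,\qquad f\ge0,\quad m=1,2,\dots
\]
Together with the Burkholder--Davis--Gundy inequality, this gives
\begin{equation}\label{e:Nb}
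\Big\|\sup_{t\le T}|N^\e_t|\Big\|_p\le Cr_\e\quad\text{for all }p\ge1 .
\end{equation}

Let $d_\e=F_0-F_\e$. Since $0\le d_\e'(y)\le|y|^{-\alpha}\wedge\e^2|y|^{-3\alpha}$ for $y\ne0$, we have $|d_\e(y)|\le Cr_\e^2(1+y^4)$. Furthermore, $F_0(X^\e)=U^0+N^\e+d_\e(X^\e)-d_\e(x)$. Writing $M^\e=N^\e/r_\e$, we arrive at the representation
\begin{equation}\label{e:Z}
X^\e=\Phi_0(U^0+r_\e Z^\e),\qquad\Big\|\sup_{t\le T}|Z^\e_t-M^\e_t|\Big\|_p\le Cr_\e .
\end{equation}
For $\alpha\ge0$ the function $\Phi_0$ is $C^1$, with a derivative of polynomial growth. For $\alpha<0$ it is globally H\"older continuous with exponent $1/(1-\alpha)$. So \eqref{e:Nb} and \eqref{e:Z} give the upper bound in \eqref{e:rate}. We also see that $U^\e\to U^0$ in u.c.p.

\subsection{The limit of the normalized error}

\emph{The case $\alpha<1/3$.} For every $t>0$,
\[
\e^{-1}H_\e(U^\e_t)=\frac1{\sigma_\e(X^\e_t)}\stackrel{\P}{\to}|X^0_t|^{-\alpha} .
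\]
Choose $m>2$ with $mb<1$. By \eqref{e:H} the left side is bounded in $L^m([0,T]\times\Omega)$, so the convergence holds in $L^2([0,T]\times\Omega)$. Since $0\le1-G_\e\le H_\e^2\le H_\e$, the same uniform integrability shows that $\e^{-1}(1-G_\e(U^\e))\to0$ in this space. By Doob's inequality and \eqref{e:Z},
\begin{equation}\label{e:Z1}
Z^\e\to Z:=\int|X^0|^{-\alpha}\,\di W\quad\text{in u.c.p.}
\end{equation}
The derivative $\Phi_0'=|\Phi_0|^\alpha$ is continuous outside zero, and on all of $\bR$ if $\alpha>0$. As $U^0_t\ne0$ a.s.\ for $t>0$, assertion 1 follows from \eqref{e:Z} and the mean value theorem.

\medskip
\emph{The case $\alpha\ge1/3$.} The argument follows the proof of the Papanicolaou--Stroock--Varadhan limit theorem in \cite[Chapter XIII, \S2]{RY}. The substitution $u=F_\e(\e^{1/\alpha}y)$ shows that for every $\eta>0$
\begin{equation}\label{e:q}
\frac1{r_\e^2}\int_{-\eta}^\eta q_\e(u)\,\di u=\frac{4\e^{(1-\alpha)/\alpha}}{r_\e^2}\int_0^{\Phi_\e(\eta)\e^{-1/\alpha}}\frac{\sqrt{1+y^{2\alpha}}-y^\alpha}{1+y^{2\alpha}}\,\di y\to c_\alpha^2 .
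\end{equation}
Here we used that the integrand is equivalent to $\frac12y^{-3\alpha}$ at infinity. For $\alpha=1/3$ the integral is thus equivalent to $\frac32\ln(1/\e)$. Since $\e/r_\e\to0$, \eqref{e:H} also gives
\begin{equation}\label{e:out}
\frac1{r_\e^2}\,\E\int_0^Tq_\e(U^\e_t)\bI(|U^\e_t|>\eta)\,\di t\to0 .
\end{equation}

Let $\psi_\e$ be the even convex $C^1$-function with $\psi_\e(0)=0$ and $\psi_\e''=r_\e^{-2}q_\e\bI_{[-1,1]}$. By \eqref{e:q} the derivatives $\psi_\e'$ are uniformly bounded, and they converge to $\frac12c_\alpha^2\sign$ uniformly outside each neighbourhood of zero. Recall that $\di U^\e=\di B+\di N^\e$ and $\E\qv{N^\e}_T\to0$. The It\^o--Tanaka formula and \eqref{e:out} now yield, in u.c.p.,
\begin{align*}
\qv{M^\e}_t&=2\Big(\psi_\e(U^\e_t)-\psi_\e(U^\e_0)-\int_0^t\psi_\e'(U^\e_s)\,\di U^\e_s\Big)+o(1)\\
&\to c_\alpha^2\Big(|U^0_t|-|U^0_0|-\int_0^t\sign U^0_s\,\di B_s\Big)=c_\alpha^2L_t .
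\end{align*}
By \eqref{e:N}, $\qv{M^\e,B}=-\frac12r_\e\qv{M^\e}\to0$. By the Cauchy--Schwarz inequality and \eqref{e:out},
\[
\sup_{t\le T}|\qv{M^\e,W}_t|\le\qv{M^\e}_T^{1/2}\Big(\int_0^T\bI(|U^\e_t|\le\eta)\,\di t\Big)^{1/2}+o(1)
\]
in probability. The last integral has mean at most $C\eta$, so $\qv{M^\e,W}\to0$ in u.c.p.

By recurrence of $U^\e$ we have $\qv{M^\e}_\infty=\infty$. Write $M^\e=\widetilde W^\e_{\qv{M^\e}}$, where $\widetilde W^\e$ is the Dambis--Dubins--Schwarz Brownian motion. We use the asymptotic Knight theorem \cite[Chapter XIII, Theorem 2.3]{RY}. It concerns sequences of finite families of continuous local martingales that start at zero and have infinite total quadratic variation. Suppose that the covariation of any two of them, evaluated at the inverse of either quadratic variation at any fixed level, tends to zero in probability. The theorem then states that their Dambis--Dubins--Schwarz Brownian motions converge jointly in law to independent Brownian motions.

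Since $L_\infty=\infty$, the inverse of $\qv{M^\e}$ at any fixed level is tight as $\e\to0$. So the theorem applies to $(B,W,M^\e)$, and $(B,W,\widetilde W^\e)$ converges in law to a three-dimensional Brownian motion. The limit $c_\alpha^2L$ of $\qv{M^\e}$ is a fixed measurable functional of $B$, and it can be approximated in probability by continuous functionals of $B$. The convergence therefore holds jointly with $\qv{M^\e}$. By continuity of composition, Brownian scaling and \eqref{e:Z},
\[
(B,W,Z^\e)\to(B,W,c_\alpha\widetilde W_L)\quad\text{in law}.
\]
Assertion 2 follows, since
\[
\frac{X^\e-X^0}{r_\e}=Z^\e\int_0^1\Phi_0'(U^0+\theta r_\e Z^\e)\,\di\theta
\]
and $\Phi_0'=|\Phi_0|^\alpha$ is continuous.

\subsection{The lower bound}

For $\alpha\in[0,1)$, the limits in assertions 1 and 2 are non-zero at $t=T$ with positive probability. Fatou's lemma gives the lower bound in \eqref{e:rate}.

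For $\alpha\in(-1,0)$, let $\tau$ be the first zero of $U^0$ after the time $T/2$. The event $\{\tau\le T\}$ has positive probability. On this event, by \eqref{e:Z}, \eqref{e:Z1} and the homogeneity of $\Phi_0$,
\[
\e^{-1/(1-\alpha)}\big(X^\e_\tau-X^0_\tau\big)=\Phi_0(Z^\e_\tau)\stackrel{\P}{\to}\Phi_0(Z_\tau).
\]
Conditionally on $B$, the variable $Z_\tau$ is Gaussian with positive variance. Another application of Fatou's lemma finishes the proof. \qed

\end{document}
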